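\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rk}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\kM}{\mathfrak{M}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cvd}{\overset{(d)}{\longrightarrow}}

\title{Colored lamination limits of minimal factorizations\\ with arbitrary cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
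\maketitle

\begin{abstract}
Drawing the cycles of a minimal factorization of $(1\,2\cdots n)$ one by one as black polygons in the disk gives a process of colored laminations. We determine the limits of this process, on all its time scales at once, for a uniform factorization with any prescribed sequence of cycle lengths. For random lengths, we give a necessary and sufficient condition for the final colored lamination to converge. For Boltzmann weights, we deduce Th\'evenin's limit theorem in the whole stable range, including the case of index $2$ and infinite variance that he conjectured. We also show that the stable hypothesis is optimal: under any other weights, the only possible limit is the black disk. The Boltzmann weight of a factorization into $k$ cycles has to include a factor $1/k!$, and we find the limit, which is different, when this factor is omitted.
\end{abstract}

\section{Introduction}

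\subsection{Model and motivation}

This paper is about the large-scale geometry of random minimal factorizations. A \emph{minimal factorization} of the $n$-cycle is a sequence $f=(\tau_1,\dots,\tau_k)$ of cycles, of lengths $d_1+1,\dots,d_k+1\geq2$, such that
\[
\tau_1\cdots\tau_k=(1\,2\cdots n)\qquad\text{and}\qquad d_1+\dots+d_k=n-1.
\]
Products are read from left to right. We write $\kM_n$ for the set of these factorizations, and call $\bd=(d_1,\dots,d_k)$ the \emph{class} of $f$. Biane \cite{Bia96} proved that each class contains exactly $n^{k-1}$ factorizations. Du and Liu \cite{DL15} gave a bijective proof.

Goulden and Yong \cite{GY02} represented factorizations into transpositions by chords of a disk. For a uniform such factorization, F\'eray and Kortchemski \cite{FK18} showed that long chords appear after about $\sqrt n$ steps, and Th\'evenin \cite{The19} obtained the functional limit. In \cite{The20}, Th\'evenin allowed longer cycles, chosen with Boltzmann weights. His main theorem concerns critical weights that either have finite variance or are attracted to a stable law of index $\alpha\in(1,2)$. He conjectured that it extends to $\alpha=2$ with infinite variance.

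Our aim is to remove the assumptions on the cycle lengths. We prove a limit theorem for arbitrary classes. From it we derive the conjecture, and a converse which identifies all the weights for which a nondegenerate limit exists.

\paragraph*{Weighted factorizations}
A \emph{weight sequence} is a sequence $w=(w_d)_{d\geq1}$ of nonnegative numbers, not all zero. Define a random element $f_n^w$ of $\kM_n$ by
\begin{equation}\label{eq:model}
\P(f_n^w=f)=\frac1{Z_n}\,\frac1{k!}\prod_{j=1}^kw_{d_j}.
\end{equation}
In this model, $n$ runs over all the integers for which the normalizing constant $Z_n$ is positive.

\begin{rk}
The factor $1/k!$ is absent from the definition in \cite{The20} (we refer throughout to the arXiv version), but the results there need it. Without it, $w\equiv1$ gives the uniform law on $\kM_n$. By Biane's formula, $\binom{n-2}{k-1}n^{k-1}$ elements of $\kM_n$ have $k$ factors. So $n-1-k$ is binomial with parameters $n-2$ and $1/(n+1)$, and $k/n\to1$, whereas \cite[Lemma 1.1]{The20} predicts $(\sqrt5-1)/2$. The discrepancy comes from the proof of \cite[Theorem 4.8]{The20}, where a count of labellings has numerator $n!$ instead of $k!$. The random trees analysed in \cite{The20} are exactly those that code the model \eqref{eq:model}. The model without $1/k!$ is treated in Proposition \ref{prop:nofact}.
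\end{rk}

\paragraph*{Weights of stable type}
Let $\alpha\in(1,2]$. We say that $w$ is of \emph{$\alpha$-stable type} if, for some $s>0$, the numbers $\nu_d=w_ds^d$ satisfy $\sum_dd\nu_d=1$, and $V(x)=\sum_{d\leq x}d^2\nu_d$ is regularly varying at infinity with index $2-\alpha$. We then set
\[
\nu_0=1-\sum_{d\geq1}\nu_d,\qquad p_\nu=1-\frac1{\sum_dd^2\nu_d},\qquad \psi(u)=\sum_{d\geq1}\nu_d\,(e^{-ud}-1+ud),
\]
with $1/\infty=0$, and define $B_n$ by $n\psi(1/B_n)=1$. Karamata's theorems \cite[Theorems 1.5.11 and 1.7.1]{BGT}, applied to $\psi''$, give
\begin{equation}\label{eq:psi}
\psi(u)\sim\frac{\Gamma(3-\alpha)}{\alpha(\alpha-1)}\,u^2\,V(1/u)\qquad(u\downarrow0).
\end{equation}
Hence $B_n$ is equivalent to the sequence denoted by $\tilde B_n$ in \cite{The20}.

\subsection{The colored process of a weighted factorization}

A \emph{lamination} is a closed union of the unit circle $\bS^1$ and of noncrossing chords. Its \emph{faces} are the components of its complement in the disk. In a \emph{colored lamination}, the lamination is red and each face is black or white. The distance $d_H$ between two colored laminations is the Hausdorff distance between their red parts, plus that between their sets of non-white points. For an interval $J$, $\D(J)$ is the space of c\`adl\`ag maps from $J$ to colored laminations, with the $J_1$ topology. The \emph{black disk} has no chord and one black face.

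Put $\omega(x)=e^{-2i\pi x}$. For a finite set $A\subset[0,1]$, let $P(A)$ be the convex polygon with vertex set $\omega(A)$, with red sides and black interior. It may be a chord or a point. For $f\in\kM_n$ and $x\geq0$, set
\[
S_x(f)=\bS^1\cup\bigcup_{j\leq x\wedge k}P\big(n^{-1}\operatorname{supp}\tau_j\big),\qquad S(f)=S_k(f).
\]
These are colored laminations \cite[Section 4.1]{The20}.

We recall the stable limits. Let $H$ be the normalized excursion of the height process with branching mechanism $u^\alpha$. For $\alpha=2$ it is $\sqrt2$ times a Brownian excursion. For $0<h<H_x$, let $(l,r)$ be the component of $\{H>h\}$ containing $x$. Take a Poisson process of triples $(x,h,c)$ with intensity $dx\,dh\,dc/(r-l)$, and draw the chord $[\omega(l),\omega(r)]$ at time $c>0$. The closed union of $\bS^1$ and of the chords drawn by time $c\in[0,\infty]$ is $\bL_c^{(\alpha)}$. Up to a linear change of time, this is the process of \cite{The19,The20}, and $\bL_\infty^{(\alpha)}$ is Kortchemski's stable lamination \cite{Kor14}. Next, select the faces of $\bL_\infty^{(\alpha)}$ independently with probability $p$, and blacken the selected faces at i.i.d.\ uniform times in $[0,1]$. Call $\bL_{\infty,u}^{(\alpha),p}$ the result at time $u$.

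\begin{thm}\label{thm:weights}
Let $w$ be any weight sequence, and let $k$ be the number of cycles of $f_n^w$.
\begin{itemize}
\item[(I)] If $w$ is of $\alpha$-stable type, with $\alpha\in(1,2]$, then in $\D([0,\infty))\times\D((0,\infty))$,
\[
\Big(\big(S_{c(1-\nu_0)B_n}(f_n^w)\big)_{c\geq0},\big(S_{uk}(f_n^w)\big)_{u>0}\Big)\cvd
\Big(\big(\bL_c^{(\alpha)}\big)_{c\geq0},\big(\bL_{\infty,u}^{(\alpha),p_\nu}\big)_{u>0}\Big).
\]
\item[(II)] Conversely, if $S(f_n^w)$ converges in distribution and the limit is not almost surely the black disk, then $w$ is of $\alpha$-stable type for some $\alpha\in(1,2]$.
\end{itemize}
\end{thm}

Since $S_{uk}=S$ for $u\geq1$, part (I) contains \cite[Theorem 1.3]{The20} and the conjecture that follows it, for the model \eqref{eq:model}. The second component describes the appearance of the black faces. A version of it for trees is stated without proof in a remark of \cite[Section 2.4]{The20}. The exception in (II) does occur: if $w$ grows fast enough, then $k=1$ with high probability.

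Without the factor $1/k!$, only the shortest allowed cycles matter.

\begin{prop}\label{prop:nofact}
Assume that $\limsup_dw_d^{1/d}<\infty$, and let $a=\min\{d:w_d>0\}$. Choose $f\in\kM_n$ with probability proportional to $\prod_jw_{d_j}$. Then the convergence of Theorem \ref{thm:weights} (I) holds for $f$, with $\alpha=2$, with $1-1/a$ in place of $p_\nu$, and with $\sqrt{n/(2a)}$ in place of $(1-\nu_0)B_n$.
\end{prop}

\subsection{Arbitrary cycle lengths}

Both statements above follow from results in which no weights appear. Given a class, let $d_{(1)}\geq d_{(2)}\geq\cdots$ be its terms in nonincreasing order, followed by zeros. Set
\[
\sigma^2=\sum_jd_j^2,\qquad \Pi(f)=\Big(\big(d_{(i)}/\sigma\big)_{i\geq1},\ (n-1)/\sigma^2\Big).
\]
We view $\Pi(f)$ in the compact product space $[0,1]^{\mathbb N}\times[0,1]$. We have $\sigma^2=n-1+\sum_jd_j(d_j-1)$. So, as $n\to\infty$, every limit point of $\Pi$ belongs to
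\[
\nabla=\Big\{(\theta,\gamma):\ \theta_1\geq\theta_2\geq\dots\geq0,\ \gamma\geq0,\ \gamma+\sum_i\theta_i^2\leq1\Big\}.
\]
To each point of $\nabla$ we attach below a random colored lamination $\bL^{\theta,\gamma}$.

\begin{thm}\label{thm:final}
For $n$ in an infinite set, let $f_n$ be a random element of $\kM_n$ that is uniform conditionally on its class. Then $S(f_n)$ converges in distribution if and only if $\Pi(f_n)$ does. If $\Pi(f_n)\cvd(\theta,\gamma)$, the limit is the corresponding mixture of the laws of $\bL^{\theta,\gamma}$, and this mixture determines the law of $(\theta,\gamma)$.
\end{thm}

The black disk corresponds to $\theta_1=1$. It is therefore the limit exactly when $d_{(1)}/\sigma\to1$ in probability. We do not translate this last condition into a condition on weights.

For the process, the order of the cycles matters, and several time scales may coexist. We handle them together by a change of time. A \emph{clock} is a sequence of \emph{dates} $0<t_1\leq\dots\leq t_k\leq2$. Set
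\[
\widehat S_t(f)=S_{\#\{j\,:\,t_j\leq t\}}(f),\qquad t\geq0,
\]
and let $t_{(i)}$ be the date of the cycle of rank $i$, that is, the one corresponding to $d_{(i)}$. A deterministic sequence of classes and clocks, with $n\to\infty$, has \emph{profile} $\Theta=(\theta,\gamma,\eta,\beta,t_*,\lambda)$ if the following conditions hold.
\begin{itemize}
\item[(H1)] $\Pi\to(\theta,\gamma)$. For $i$ in $I=\{i:\theta_i>0\}$, $t_{(i)}\to\eta_i$, and the $\eta_i$ are positive and distinct.
\item[(H2)] $\sigma^{-2}\sum_jd_j(d_j-1)\delta_{t_j}$ converges weakly to $\beta+\sum_{i\in I}\theta_i^2\delta_{\eta_i}$, where $\beta$ is an atomless measure.
\item[(H3)] $t_*\in(0,2]\cup\{\infty\}$, and $\sigma^{-1}\sum_jd_j\delta_{t_j}$ converges vaguely on $[0,t_*)$ to a locally finite measure $\lambda+\sum_{\eta_i<t_*}\theta_i\delta_{\eta_i}$, where $\lambda$ is atomless. If $t_*<\infty$, this limit has infinite mass.
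\end{itemize}

\begin{thm}\label{thm:process}
Consider any sequence of classes with $n\to\infty$, and let $f_n$ be uniform in its class.
\begin{itemize}
\item[(i)] If the classes, equipped with some clocks, have profile $\Theta$, then
\[
\big(\widehat S_t(f_n)\big)_{t\geq0}\cvd\big(\bL_t^\Theta\big)_{t\geq0}\qquad\text{in }\D([0,\infty)).
\]
\item[(ii)] For the \emph{canonical clock}
\[
t_j=1-\exp\Big(-\frac{d_1+\dots+d_j}\sigma\Big)+\frac{d_1^2+\dots+d_j^2}{\sigma^2},
\]
every subsequence has a further subsequence that has a profile.
\end{itemize}
\end{thm}

As $\widehat S_t=S$ for $t\geq2$, this convergence covers the whole factorization, from its first cycle to its last.

\begin{ex}
If all the $d_j$ are equal to $d=d(n)$ and $k\to\infty$, then $\theta=0$ and $\gamma=\lim1/d$. Long chords appear after about $\sqrt k$ cycles. The final limit is the Brownian triangulation, with faces black independently with probability $1-\gamma$. There is no restriction on the growth of $d$.
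\end{ex}

\subsection{Construction of the processes $\bL^\Theta$}\label{ssec:construction}

We add colors and dates to the line-breaking construction of Aldous, Camarri and Pitman \cite{AP00,CP00}. Take the following independent Poisson processes.
\begin{itemize}
\item[(a)] For $i\in I$, points $\xi_{i,1}<\xi_{i,2}<\cdots$ of rate $\theta_i$ on $\R_+$. The point $\xi_{i,1}$ is a black \emph{joinpoint} with date $\eta_i$, called a \emph{hub}. Its \emph{cutpoints} are the $\xi_{i,j}$, $j\geq2$.
\item[(b)] Triples $(x,y,t)$ with $0<x<y$, of intensity $dx\,dy\,\beta(dt)$. Here $x$ is a black joinpoint with date $t$, and $y$ is its cutpoint.
\item[(c)] Pairs $(x,y)$ with $0<x<y$, of intensity $\gamma\,dx\,dy$. Here $x$ is a white joinpoint with no date, and $y$ is its cutpoint.
\item[(d)] Pairs $(x,t)$ with $x>0$, of intensity $dx\,\lambda(dt)$. The point $x$ only receives the date $t$.
\end{itemize}
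There are infinitely many cutpoints, and at most $s^2/2$ in $[0,s]$ on average. List them as $s_1<s_2<\cdots$. Let $\cR_1=[0,s_1]$, rooted at $0$. Obtain $\cR_{m+1}$ from $\cR_m$ by grafting the segment $(s_m,s_{m+1}]$ at the joinpoint of $s_m$. Order the branches above each joinpoint by i.i.d.\ uniform variables. Then $\cR_m$ is a plane tree with leaves $s_1,\dots,s_m$. Its dated points define polygons in the disk (Section \ref{ssec:coding}), and $\bL^\Theta$ is the uniform limit of the resulting processes as $m\to\infty$ (Section \ref{ssec:limit}). The law of the final value $\bL_2^\Theta$ depends only on $(\theta,\gamma)$, and this defines $\bL^{\theta,\gamma}$.

\paragraph*{Method and related work}
We use the bijection of \cite{The20} between factorizations and two-colored trees, but none of the asymptotic results of that paper. We explore the tree by a variant of the birthday construction of Camarri and Pitman \cite{CP00}. The idea of approximating a lamination process by sampling finitely many leaves comes from Berzunza Ojeda, Holmgren and Th\'evenin \cite{BHT}, who treat uncolored laminations of trees whose edges are cut in uniform order. Blanc-Renaudie \cite{BR21,BR22} studies limits of trees with given degrees, and plane versions of the line-breaking trees. Wang \cite{Wan} proved that stable trees are mixtures of line-breaking trees, and recovers $\theta$ from degrees in sampled subtrees, much as we do in Lemma \ref{lem:recover}.

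\paragraph*{Notation}
We write $\cvd$ for convergence in distribution. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. The dependence of $k$, $d_j$, $t_j$ and $\sigma$ on $n$ is left implicit.

\paragraph*{Outline of the paper}
Section \ref{sec:trees} reduces Theorems \ref{thm:final} and \ref{thm:process} to a statement about finite subtrees, Proposition \ref{prop:marginals}. This statement is proved in Section \ref{sec:sampling}. Section \ref{sec:weights} is devoted to weighted factorizations.

\section{Dated plane trees and their coding by colored laminations}\label{sec:trees}

In this section we approximate colored processes by means of trees with finitely many leaves. We then construct the limits and describe their faces.

\subsection{Coding a finite tree}\label{ssec:coding}

Let $R$ be a plane tree with a root of degree one and $m$ other leaves $\ell_1,\dots,\ell_m$, listed from left to right. Let $\ell_0=\ell_{m+1}$ be the root. For a point $v$ of $R$, set
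\[
G_R(v)=\{0\leq g\leq m:\ v\text{ lies on the path from }\ell_g\text{ to }\ell_{g+1}\},\qquad P_R(v)=P\Big(\frac{G_R(v)}{m+1}\Big).
\]
By an \emph{edge} of $R$ we mean an edge of the tree obtained by suppressing the vertices of degree two. All the interior points of an edge give the same chord. A branch point gives a polygon whose sides are the chords of the incident edges, and these polygons tile the regular $(m+1)$-gon. If some points of $R$ have dates, set
\[
L_t(R)=\bS^1\cup\bigcup_{v\text{ of date}\,\leq t}P_R(v).
\]

Let $U_1,U_2,\ldots$ be i.i.d.\ uniform on $[0,1]$, and set
\[
\varphi_m(x)=\frac{\#\{j\leq m:U_j<x\}}{m+1},\qquad\Delta_m=\sup_{x\in[0,1]}|\varphi_m(x)-x|.
\]
By the Glivenko--Cantelli theorem, $\Delta_m\to0$ almost surely. The interval $\varphi_m^{-1}(g/(m+1))$ is called \emph{gap $g$ of level $m$}.

We shall use one elementary estimate several times. Let $\varphi$ be nondecreasing, with $|\varphi(x)-x|\leq\epsilon$ for all $x$. It sends consecutive vertices of $P(A)$ to consecutive or equal vertices of $P(\varphi(A))$. Hence, for any family of finite sets $A$,
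\begin{equation}\label{eq:move}
d_H\Big(\bS^1\cup\overline{\textstyle\bigcup_AP(A)},\ \bS^1\cup\overline{\textstyle\bigcup_AP(\varphi(A))}\Big)\leq4\pi\epsilon.
\end{equation}

\paragraph*{The dual tree}
We recall the following from \cite[Section 4]{The20}. Each of the $n$ white faces of $S(f)$ is bordered by exactly one of the arcs $\omega((\frac{i-1}n,\frac in))$. The \emph{dual tree} $T(f)$ has a white vertex for each white face, and a black vertex labelled $j$ for each cycle $\tau_j$. A black vertex is joined to the white faces along its polygon; a transposition counts as a polygon with two sides. This plane tree is rooted at the white vertex $\rho$ of the arc $\omega((0,\frac1n))$.

Take the $U_j$ independent of $f$, and let $V_j$ be the white vertex whose arc contains $\omega(U_j)$. Given $f$, the $V_j$ are i.i.d.\ uniform white vertices. Let $T_m$ be the subtree spanned by $\rho,V_1,\dots,V_m$, in which the black vertex $j$ has date $t_j$. Call $T_m$ \emph{good} if $\rho,V_1,\dots,V_m$ are distinct and have degree one in $T_m$. In that case the $V_j$ are in the same order as the $U_j$.

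A black vertex lies on the path between two white vertices if and only if its polygon separates their arcs. So, when $T_m$ is good, the set of gaps met by $n^{-1}\operatorname{supp}\tau_j$ is $G_{T_m}(j)$ if $j\in T_m$, and is a single gap otherwise. By \eqref{eq:move},
\begin{equation}\label{eq:approx}
\sup_{t\geq0}d_H\big(\widehat S_t(f),L_t(T_m)\big)\leq4\pi\Delta_m\qquad\text{if }T_m\text{ is good}.
\end{equation}
This bound does not depend on $f$, which is why no tightness assumption is needed.

\subsection{Large cycles, small cycles and the canonical clock}\label{ssec:small}

Assume (H1). Choose $r_n\to\infty$ so slowly that
\begin{equation}\label{eq:rn}
\sum_{i\leq r_n}\Big|\frac{d_{(i)}}\sigma-\theta_i\Big|+\sum_{i\leq r_n,\,i\in I}|t_{(i)}-\eta_i|+\frac{r_n}\sigma\longrightarrow0.
\end{equation}
A cycle is \emph{large} if its rank is at most $r_n$, and \emph{small} otherwise. A small cycle satisfies $d_j/\sigma\leq\epsilon_n:=r_n^{-1/2}$. Set $\Lambda_n(t)=\sigma^{-1}\sum_{t_j\leq t}d_j$.

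Suppose that $\Lambda_n(t)$ is bounded for each $t<t_*$. By Fatou's lemma, $\sum_{\eta_i\leq t}\theta_i<\infty$ for $t<t_*$. By \eqref{eq:rn}, the contributions of the large cycles to the measures in (H2) and (H3) then converge to the atomic measures written there. Their contribution to $\sigma^{-2}\sum_jd_j$ tends to $0$. Thus the convergences in (H2) and (H3) are equivalent to the first two statements below, and the third always holds:
\begin{equation}\label{eq:small}
\sum_{j\text{ small}}\frac{d_j(d_j-1)}{\sigma^2}\delta_{t_j}\to\beta,\qquad
\sum_{j\text{ small}}\frac{d_j}\sigma\delta_{t_j}\to\lambda\ \text{ on }[0,t_*),\qquad
\sum_{j\text{ small}}\frac{d_j}{\sigma^2}\to\gamma.
\end{equation}
The first sum gives mass at most $\epsilon_n\Lambda_n(t)$ to $[0,t]$. Hence every profile satisfies $\beta([0,t_*))=0$. If $t_*=\infty$, then $n/\sigma$ is bounded, so $\gamma=0$ as well.

\begin{proof}[Proof of Theorem \ref{thm:process} (ii)]
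Put $x_j=(d_1+\dots+d_j)/\sigma$ and $t_0=0$. The canonical clock satisfies
\begin{equation}\label{eq:increment}
t_j-t_{j-1}\geq d_j^2/\sigma^2+e^{-x_j}d_j/\sigma.
\end{equation}
Extract a subsequence along which $\Pi$ and the $t_{(i)}$, $i\in I$, converge. By \eqref{eq:increment}, the limits $\eta_i$ are positive and distinct, so (H1) holds.

By Helly's theorem, we may assume that $\Lambda_n$ converges pointwise to some $\Lambda:\R_+\to[0,\infty]$. Let $t_*=\sup\{t:\Lambda(t)<\infty\}$. We have $\Lambda_n(t)\leq-\log(1-t)$ for $t<1$, and $\Lambda_n$ is constant on $[2,\infty)$. So $t_*\in[1,2]\cup\{\infty\}$. Extract once more, so that \eqref{eq:small} holds for some measures $\beta$ and $\lambda$.

Let $J\subset[0,t]$ be an interval. Summing \eqref{eq:increment} over all the small cycles with date in $J$ except the first one, we get
\[
\sum_{j\text{ small},\,t_j\in J}\frac{d_j^2}{\sigma^2}\leq|J|+\epsilon_n^2,\qquad
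\sum_{j\text{ small},\,t_j\in J}\frac{d_j}\sigma\leq e^{\Lambda_n(t)}|J|+\epsilon_n.
\]
Hence $\beta$ and $\lambda$ have no atoms.

Finally, suppose that $t_*<\infty$ and $M=\Lambda(t_*-)<\infty$. Let $j$ and $j'$ be the first indices such that $x_j>M+1$ and $x_{j'}>M+3$. They exist for large $n$, and both $t_j$ and $t_{j'}$ tend to $t_*$. But $x_j\leq M+2$, so $t_{j'}-t_j\geq e^{-M-2}-e^{-M-3}$. This contradiction proves the last requirement of (H3).
\end{proof}

\subsection{Convergence of the colored process}\label{ssec:limit}

Fix a sequence of classes and clocks with profile $\Theta$. For $t<t_*$, the tree $\cR_m$ has finitely many points of date at most $t$. If $t_*<\infty$, then by (H3) and the Borel--Cantelli lemma, every open interval of $\R_+$ contains a point of date less than $t_*$. So on each edge that has dated points, the smallest date is attained, and $t\mapsto L_t(\cR_m)$ is a c\`adl\`ag step function. Moreover,
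\begin{equation}\label{eq:allchords}
\text{for $m\geq2$ and $t\geq t_*\wedge2$, the chords of all the edges of $\cR_m$ belong to $L_t(\cR_m)$.}
\end{equation}
When $t_*=\infty$, this holds because every edge is incident to a branch point, and all branch points are black.

The \emph{shape} of $T_m$ or $\cR_m$ is the plane tree without vertices of degree two, together with the numbering of the leaves and the colors of the branch points.

\begin{prop}\label{prop:marginals}
Fix $m\geq1$. Under the assumptions of Theorem \ref{thm:process} (i), $T_m$ is good with high probability, and
\[
\big(\mathrm{shape}(T_m),(L_t(T_m))_{t\geq0}\big)\cvd\big(\mathrm{shape}(\cR_m),(L_t(\cR_m))_{t\geq0}\big).
\]
If $\sigma=o(n)$, then, jointly, the numbers of black vertices on the edges of $T_m$, multiplied by $\sigma/n$, converge to the edge lengths of $\cR_m$. The convergence of shapes and lengths still holds if the children of each white vertex of $T(f_n)$ are reordered uniformly and independently.
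\end{prop}

We postpone the proof to Section \ref{sec:sampling}, and first draw the consequences.

\begin{proof}[Construction of $\bL^\Theta$ and proof of Theorem \ref{thm:process} (i)]
By Proposition \ref{prop:marginals}, the leaves of $\cR_m$ are in uniform random order, for every $m$. So the order on $\{s_1,s_2,\ldots\}$ has the law of the order of an i.i.d.\ uniform sequence. Such a sequence can be recovered from its order, by the law of large numbers. We thus obtain, on the probability space of the trees $\cR_m$, i.i.d.\ uniform variables which are ordered like the leaves. We call them $U_j$ again, and define gaps and $\Delta_m$ from them.

Let $m\leq m'$. Each gap $g'$ of level $m'$ lies in a gap $g$ of level $m$, and
\[
|g'/(m'+1)-g/(m+1)|\leq\Delta_m+\Delta_{m'}.
\]
The nondecreasing map $g'\mapsto g$ sends $G_{\cR_{m'}}(v)$ onto $G_{\cR_m}(v)$ if $v\in\cR_m$, and to a single gap otherwise. By \eqref{eq:move},
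\[
\sup_td_H\big(L_t(\cR_m),L_t(\cR_{m'})\big)\leq4\pi(\Delta_m+\Delta_{m'}).
\]
So $L_t(\cR_m)$ converges almost surely, uniformly in $t$, to a c\`adl\`ag process $\bL_t^\Theta$. Theorem \ref{thm:process} (i) now follows from \eqref{eq:approx}, Proposition \ref{prop:marginals} and the approximation theorem \cite[Theorem 3.2]{Bil}.
\end{proof}

This convergence holds jointly with that of the order of any fixed number of leaves. In the discrete model, the order of the $U_j$ is independent of $f_n$. Therefore
\begin{equation}\label{eq:indep}
(U_j)_{j\geq1}\text{ is independent of }\bL^\Theta.
\end{equation}

The total mass of $\beta$ is $1-\gamma-\sum_i\theta_i^2$. So the law of the shapes depends only on $(\theta,\gamma)$, and by \eqref{eq:allchords} so does the law of $\bL^{\theta,\gamma}:=\bL_2^\Theta$. Every point of $\nabla$ occurs. Indeed, let $s\to\infty$ and form a class from the nonzero terms $\lfloor\theta_is\rfloor$, $i\leq\sqrt s$, from $\lfloor\gamma s^2\rfloor$ terms equal to $1$, and from $\lfloor(1-\gamma-\sum_i\theta_i^2)s\rfloor$ terms equal to $\lfloor\sqrt s\rfloor$. Then $\sigma\sim s$ and $\Pi\to(\theta,\gamma)$, and Theorem \ref{thm:process} (ii) provides a profile. If $\theta_1=1$, then $\cR_m$ is a star and $\bL^{\theta,\gamma}$ is the black disk.

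\subsection{Faces of the limit}

For a joinpoint $v\in\cR_m$, let $K_v^m$ be the union of the closed arcs of $\bS^1$ that correspond to the gaps in $G_{\cR_m}(v)$. These sets decrease with $m$, and each arc of $K_v^m$ contains an arc of $K_v^{m+1}$. Hence $K_v=\bigcap_mK_v^m$ meets each arc of $K_v^m$. Let $F_v$ be the interior of the convex hull of $K_v$.

\begin{lem}\label{lem:faces}
Almost surely, for all $t\geq t_*\wedge2$, the map $v\mapsto F_v$ is a bijection from the joinpoints to the faces of $\bL_t^\Theta$. The face $F_v$ is black if and only if $v$ is black and has date at most $t$.
\end{lem}

\begin{proof}
For large $m$, by \eqref{eq:allchords}, the interior of $P_{\cR_m}(v)$ is a face of $L_t(\cR_m)$ with the stated color. As $\Delta_m\to0$, this polygon converges to the convex hull of $K_v$. So the boundary of this hull is red in $\bL_t^\Theta$, and $F_v$, if it is nonempty, is a face with the stated color. Distinct joinpoints give disjoint sets $F_v$.

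We check that $K_v$ has at least three points. If $v$ is a hub, the number of arcs of $K_v^m$ tends to infinity, and a point lies in at most two of them. If $v$ is not a hub, then (b) or (c) has positive intensity, so joinpoints are dense in $\R_+$. For large $m$, each of the three components of $\cR_m\setminus\{v\}$ then contains at least two of $\ell_0,\dots,\ell_m$. The three arcs of $K_v^m$ are therefore disjoint.

Conversely, let $F$ be a face. Its closure is the convex hull of a subset of $\bS^1$, so $F$ contains an open triangle inscribed in $\bS^1$. Pick a point $\omega(U_j)$ in each of the three open arcs cut out by this triangle. Let $v$ be the branch point that separates the three corresponding leaves. Then $K_v$ meets each of the three closed arcs delimited by the picked points. So $K_v$ is contained in none of the closed arcs cut out by the triangle, and its convex hull meets the open triangle. The boundary of the hull is red and $F$ is connected, hence $F=F_v$.
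\end{proof}

\begin{lem}\label{lem:recover}
There is a measurable map $\Phi$ with the following property. For every $(\theta,\gamma)\in\nabla$, if $U$ is an i.i.d.\ uniform sequence independent of $\bL^{\theta,\gamma}$, then $\Phi(\bL^{\theta,\gamma},U)=(\theta,\gamma)$ almost surely.
\end{lem}

\begin{proof}
By \eqref{eq:indep}, we may use the sequence $U$ of Section \ref{ssec:limit}. For a face $F$ and $m\geq3$, let $D_m(F)$ be the number of components of $\bS^1\setminus\{\omega(U_1),\dots,\omega(U_m)\}$ that meet $\overline F$. There are countably many faces. So, by independence, no $\omega(U_j)$ is an endpoint of a component of any $\bS^1\setminus\overline F$. Hence $\overline F$ meets one of our $m$ open arcs as soon as it meets its closure.

These $m$ arcs correspond to the gaps of level $m$, with gaps $0$ and $m$ merged. It follows that $D_m(F_v)$ is the degree of $v$ for every branch point $v$ of $\cR_m$, except the one nearest to the root, for which it is one less. For all other joinpoints, $1\leq D_m(F_v)\leq2$.

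Let $N_i(s)=\#\{j:\xi_{i,j}<s\}$. Let $Q(s)$ be the sum of $\sum_i\binom{N_i(s)}2$ and of the number of cutpoints of type (b) or (c) in $[0,s)$. For a Poisson variable $N$ of mean $x$, $\binom N2$ has mean $x^2/2$ and variance $x^3+x^2/2$. So $Q(s)$ has mean $s^2/2$ and variance at most $s^3+s^2/2$. Chebyshev's inequality along the squares, the Borel--Cantelli lemma and monotonicity give $Q(s)\sim s^2/2$ almost surely. Now $Q(s_m)$ is the sum of $\binom{\deg v-1}2$ over the branch points of $\cR_m$. Thus
\[
Q_m:=\sum_F\binom{D_m(F)-1}2=Q(s_m)+O\big(\sqrt{Q(s_m)}\big)\sim s_m^2/2.
\]
By the law of large numbers, $D_m(F_v)/\sqrt{2Q_m}$ tends to $\theta_i$ if $v=\xi_{i,1}$, and to $0$ if $v$ is not a hub. Ranking these limits gives $\theta$. Likewise, the number of white faces with $D_m(F)\geq3$, divided by $Q_m$, tends to $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:final}]
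Suppose first that the classes are deterministic and that $\Pi(f_n)\to(\theta,\gamma)$. By Theorem \ref{thm:process}, every subsequence has a further subsequence along which $S(f_n)\cvd\bL^{\theta,\gamma}$. So this convergence holds along the whole sequence. If the classes are random and $\Pi(f_n)$ converges in distribution, we use Skorokhod's representation theorem and condition on the classes.

Conversely, suppose that $S(f_n)\cvd L$. By the first part, the law of $L$ is the mixture associated with any subsequential limit law of $\Pi(f_n)$. By Lemma \ref{lem:recover}, this limit law is that of $\Phi(L,U)$, so it is unique. By compactness, $\Pi(f_n)$ converges in distribution.
\end{proof}

\section{Sampling the dual tree of a uniform factorization}\label{sec:sampling}

We now give an exact construction of $T_m$, and use it to prove Proposition \ref{prop:marginals}.

\subsection{A birthday construction}

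Fix a class $\bd$. By \cite[Theorem 4.7]{The20}, the map $f\mapsto T(f)$ is a bijection from the factorizations of class $\bd$ to the rooted plane trees with the following properties (see also \cite{DL15}).
\begin{itemize}
\item The root is white and colors alternate. The black vertices are labelled $1,\dots,k$, and vertex $j$ has $d_j$ children.
\item Around each white vertex, the labels decrease clockwise, starting from one of its neighbours. The labels of the children of the root decrease from left to right.
\end{itemize}
In particular, the plane order at the white vertices is determined by the labels. Name $(j,r)$ the $r$-th child of $j$. The set of white vertices is then
\[
\cV=\{\rho\}\cup\{(j,r):1\leq j\leq k,\ 1\leq r\leq d_j\},\qquad|\cV|=n.
\]
A factorization amounts to the choice of a parent in $\cV$ for each black vertex, such that the resulting graph is a tree.

Let $X_0=\rho$, and let $X_1,X_2,\ldots$ be i.i.d.\ uniform in $\cV$. Call $i\geq1$ a \emph{repeat} if $X_i=\rho$, or if $X_i$ has the same black parent as one of $X_1,\dots,X_{i-1}$. If $i$ is not a repeat, make the black parent of $X_i$ a child of $X_{i-1}$. Let $R_1<R_2<\cdots$ be the repeats, and $R_0=0$. The next lemma adapts the construction of \cite{CP00} to two-colored trees.

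\begin{lem}\label{lem:birthday}
Let $f$ be uniform in the class $\bd$. The tree formed by $X_0,\dots,X_{R_m-1}$ and their black parents, with the marked vertices $X_{R_1-1},\dots,X_{R_m-1}$, has the law of $(T_m,V_1,\dots,V_m)$.
\end{lem}

\begin{proof}
We use induction on $m$, starting from $T_0=\{\rho\}$. Condition on $(T_m,V_1,\dots,V_m)$. Let $b$ be the number of black vertices of $T_m$. Let $\cV'$ consist of $\rho$ and of all the children of these black vertices, and let $M=|\cV'|$. The tree $T(f)$ is uniform among the completions of $T_m$.

There are $Mn^{k-b-1}$ completions. To see this, contract $T_m\cup\cV'$ to a root of weight $x_0=M$, and give each other black vertex $j$ the weight $x_j=d_j$. By Cayley's weighted formula, the sum over trees of $\prod_vx_v^{\#\text{children of }v}$ is $x_0(\sum_vx_v)^{k-b-1}$.

On the path from $\rho$ to $V_{m+1}$, let $y_0$ be the last vertex of $\cV'$, and let $y_1,\dots,y_h=V_{m+1}$ be the subsequent white vertices, with $h\geq0$. A given sequence of this kind uses $h$ new black vertices, which enlarge $\cV'$ to a set of some size $M'$. Its probability is
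\[
\frac1n\cdot\frac{M'n^{k-b-h-1}}{Mn^{k-b-1}}=\frac1M\cdot\frac1{n^h}\cdot\frac{M'}n.
\]
In the construction, $X_{R_m}$ is uniform in $\cV'$. So the right-hand side is the conditional probability that $(X_{R_m},\dots,X_{R_m+h})=(y_0,\dots,y_h)$ and that the next index is a repeat.
\end{proof}

\subsection{Proof of Proposition \ref{prop:marginals}}

Let each element of $\cV$ \emph{ring} at the times of an independent Poisson process of rate $1/\sigma$, and let $X_1,X_2,\ldots$ be the successive vertices that ring. A cycle rings when one of its children does, so cycle $j$ rings at rate $d_j/\sigma$.

Fix $\delta>0$. If $t_*=\infty$, put $t=3$. Choose $M$, and also $t<t_*$ distinct from the $\eta_i$ if $t_*<\infty$, so that the following event has probability at least $1-\delta$:
\begin{equation}\label{eq:event}
s_m<M\text{ and, if $t_*<\infty$, every edge of $\cR_m$ has an interior point of date less than $t$.}
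\end{equation}
We only consider rings in $[0,M]$. As $\sigma\to\infty$, with high probability $\rho$ does not ring. Call a cycle \emph{active} if it rings at least twice, or if it rings once and has date at most $t$. Define active hubs in the same way, using the points $\xi_{i,j}\leq M$ as rings.

\paragraph*{Step 1: large cycles.}
By \eqref{eq:rn}, there is a coupling under which, with high probability, the ring times of the cycle of rank $i$ are the $\xi_{i,j}\leq M$, for all $i\leq r_n$. For $i\notin I$ this means that there is no ring. Fix $t'\in(t,t_*)$. We have $\sum_i\theta_i^2\leq1$ and $\sum_{\eta_i\leq t'}\theta_i<\infty$. So only finitely many hubs ring twice, or ring once with $\eta_i\leq t'$. By \eqref{eq:rn} again, with high probability the active large cycles correspond exactly to the active hubs, and their dates converge.

For $i\in I$ we have $d_{(i)}\to\infty$. So, with high probability, the rings of each active large cycle come from distinct children. The order of these children is then uniform, independently for different cycles.

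\paragraph*{Step 2: small cycles.}
The probability that some small cycle rings three times is at most $M^3\epsilon_n$. The probability that some small cycle of date at most $t$ rings twice is at most $M^2\epsilon_n\Lambda_n(t)$. Both tend to $0$. Up to the factor $e^{-Md_j/\sigma}$, which tends to $1$ uniformly, the remaining outcomes for a small cycle $j$ have the following probabilities:
\[
\begin{array}{ll}
\text{two rings, in $dx$ and $dy$, from distinct children:}&d_j(d_j-1)\sigma^{-2}\,dx\,dy,\\[2pt]
\text{two rings, in $dx$ and $dy$, from the same child:}&d_j\sigma^{-2}\,dx\,dy,\\[2pt]
\text{one ring, in $dx$:}&d_j\sigma^{-1}\,dx.
\end{array}
\]
In the first case, both orders of the two children are equally likely. The cycles are independent and their probabilities of being active are uniformly small. We apply \eqref{eq:small} and the Poisson limit theorem for null arrays \cite[Theorem 16.18]{Kal}. The active small cycles of the three kinds converge jointly to the independent processes (b), (c) and (d), restricted to times in $[0,M]$ and, for (d), to dates in $[0,t]$. The orders in the first case become independent fair choices.

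\paragraph*{Step 3: the unordered tree.}
By Skorokhod's theorem we may assume that these finite configurations converge almost surely. We work on the event \eqref{eq:event}. Call a white vertex \emph{double} if it rings twice. If $\gamma=0$, with high probability there is no double vertex. If $\gamma>0$, the total rate of rings $n/\sigma$ tends to infinity. The active rings have distinct limiting times in $(0,M)$, so with high probability
\begin{equation}\label{eq:next}
\text{each active ring is immediately followed by the ring of an inactive cycle.}
\end{equation}
The repeats are the rings that are not the first of their cycle. The ring just before a repeat therefore comes from a vertex that is not double, and this vertex receives no child. The root receives exactly one child. So $T_m$ is good.

Place each black vertex at the time of its first ring. By Lemma \ref{lem:birthday}, the black vertices placed between two successive repeats form a path, in chronological order. This path is grafted on the cycle that caused the earlier repeat, or on its double child if it has one. These are the rules of Section \ref{ssec:construction}. So, for large $n$, $T_m$ and $\cR_m$ have the same unordered shape, and the white branch points are double vertices. The active cycles without a double child lie on the same edges and branch points as their limits.

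\paragraph*{Step 4: the plane order.}
By Steps 1 and 2, the orders at the black branch points are independent and uniform. Suppose now that $\gamma>0$. Condition on all the rings of the active cycles, on the set of the other ring times, and on the set of the vertices that ring at those times. The matching between these times and these vertices is uniform. The event \eqref{eq:next} does not depend on it.

At a white branch point, the three neighbours in $T_m$ are its parent and the two inactive cycles that ring just after its two rings. Exchange the ring times of these two cycles. The plane order at a white vertex is dictated by the labels of its neighbours, so the exchange swaps the two subtrees above this branch point. It changes nothing else in the shape, and it leaves each active cycle on its edge or branch point. The exchanges at different white branch points involve disjoint pairs of times. So the orders at the white branch points are conditionally independent and uniform. This is also true, trivially, after uniform reordering. We may thus couple the trees so that their plane shapes agree.

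\paragraph*{Step 5: dates and lengths.}
If $t_*=\infty$, every cycle of $T_m$ is active and no vertex is double. Suppose that $t_*<\infty$. A cycle of $T_m$ that is inactive, or that has a double child, has degree two in $T_m$ and date larger than $t$. By \eqref{eq:event}, the chord of its edge is present by time $t$, so this cycle has no effect on the process. The same holds for the dated points of $\cR_m$ that are not limits of active cycles.

The remaining dates are finite in number, and converge to positive, distinct limits. For large $n$, the step functions $L_\cdot(T_m)$ and $L_\cdot(\cR_m)$ therefore take the same successive values, and their jump times converge. This is $J_1$ convergence.

Finally, if $\sigma=o(n)$, the number of rings in $[0,s]$, multiplied by $\sigma/n$, converges in probability to $s$, uniformly for $s\leq M$. This gives the convergence of lengths. As $\delta$ is arbitrary, the proof is complete.\qed

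\section{The particular case of weighted factorizations}\label{sec:weights}

In both weighted models, the cycle lengths come in uniform random order. We first specialize Theorem \ref{thm:process} to this situation. We then prove Theorem \ref{thm:weights} and Proposition \ref{prop:nofact}.

\subsection{Cycles in random order}

Given $(\theta,\gamma)\in\nabla$, define a random profile $\Theta$ by
\[
\eta_i=1+\zeta_i,\qquad\beta(dt)=\Big(1-\gamma-\sum_i\theta_i^2\Big)\mathbf 1_{[1,2]}(t)\,dt,\qquad t_*=1,\qquad\lambda(dt)=\frac{dt}{1-t},
\]
where the $\zeta_i$ are i.i.d.\ uniform on $[0,1]$. Set $\bL_c^\theta=\bL_{1-e^{-c}}^\Theta$ and $\bL_{\infty,u}^{\theta,\gamma}=\bL_{1+u}^\Theta$. In the first process, chords arrive at rate one per unit length of the trees $\cR_m$. By \eqref{eq:allchords} and uniform approximation, this process increases to the red part of $\bL^{\theta,\gamma}$. In the second process, by Lemma \ref{lem:faces}, the faces of the black joinpoints turn black at i.i.d.\ uniform times.

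\begin{prop}\label{prop:shuffle}
Consider classes such that $\Pi\to(\theta,\gamma)$ and $\sigma=o(n)$. Permute each class uniformly at random, and let $f_n$ be uniform in the permuted class. Set $b_n=k\sigma/n$. Then, in $\D([0,\infty))\times\D((0,\infty))$,
\[
\Big(\big(S_{cb_n}(f_n)\big)_{c\geq0},\big(S_{uk}(f_n)\big)_{u>0}\Big)\cvd\Big(\big(\bL_c^\theta\big)_{c\geq0},\big(\bL_{\infty,u}^{\theta,\gamma}\big)_{u>0}\Big).
\]
\end{prop}

\begin{proof}
The Cauchy--Schwarz inequality gives $k\sigma^2\geq(n-1)^2$, so $b_n\to\infty$. Also $b_n=o(k)$. We use the clock $t_j=\chi_n(j)$, where $\chi_n(x)=1-e^{-x/b_n}+x/k$. Generate the permutation by sorting the ranked cycles according to $\zeta_1,\dots,\zeta_k$. Then $t_{(i)}\to1+\zeta_i$ almost surely.

The sum of $j$ terms drawn without replacement from $y_1,\dots,y_k$ has mean $\frac jk\sum y_i$ and variance at most $\frac jk\sum y_i^2$. So $\sigma^{-1}\sum_{j\leq cb_n}d_j$ has mean $c+o(1)$ and variance at most $c\sigma/n$. Likewise, the sum of $d_j(d_j-1)/\sigma^2$ over the small cycles with $j\leq uk$, where $u\leq1$, has mean $u(1-\gamma-\sum_i\theta_i^2)+o(1)$ and variance at most $\epsilon_n^2$.

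Hence every subsequence has a further subsequence which almost surely has profile $\Theta$. Theorem \ref{thm:process} (i) applies conditionally on $(\zeta_i)$. To conclude, note that $S_x=\widehat S_{\chi_n(x)}$. We have $\chi_n(cb_n)\to1-e^{-c}$ and $\chi_n(uk)\to1+u$, locally uniformly on $[0,\infty)$ and $(0,\infty)$ respectively. These time changes and their limits are continuous and strictly increasing, so they preserve $J_1$ convergence.
\end{proof}

\subsection{Weights of stable type}\label{ssec:stable}

Let $w$ be any weight sequence. In $T(f_n^w)$, reorder the children of each white vertex uniformly, and erase the labels. Write $k_v$ for the number of children of $v$. A plane tree with $k$ black vertices has $k!$ labellings. Each of them arises from exactly one factorization, with probability $\prod_{v\text{ white}}1/k_v!$. So a given two-colored plane tree with $n$ white vertices is obtained with probability
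\begin{equation}\label{eq:treelaw}
\frac1{Z_n}\prod_{v\text{ white}}\frac1{k_v!}\prod_{v\text{ black}}w_{k_v},
\end{equation}
where $w_0=0$. Let $T^\circ$ be the plane tree on the white vertices in which each vertex is joined to its grandparent.

Assume now that $w$ is of $\alpha$-stable type. Replacing $w$ by $(\nu_d)_{d\geq1}$ does not change \eqref{eq:model}. Consider a random multiset in which the integers $d\geq1$ have independent Poisson multiplicities of means $\nu_d$, and let $Y$ be its sum. By \eqref{eq:treelaw}, $T^\circ$ is a Galton--Watson tree with offspring variable $Y$, conditioned to have $n$ vertices.

We have $\E[e^{-u(Y-1)}]=e^{\psi(u)}$, and $n\psi(u/B_n)\to u^\alpha$ by \eqref{eq:psi}. So, for i.i.d.\ copies $Y_i$ of $Y$, the variable $(Y_1+\dots+Y_n-n)/B_n$ converges to the stable law with Laplace transform $e^{u^\alpha}$. Under this condition, if $Y$ is aperiodic, Duquesne's theorem \cite{Duq03,Kor13} states that
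\begin{equation}\label{eq:duq}
\Big(\frac{B_n}nH_{nx}(T^\circ)\Big)_{0\leq x\leq1}\cvd(H_x)_{0\leq x\leq1}
\end{equation}
for the uniform topology. Here $H_\cdot(T^\circ)$ interpolates the heights of the vertices in lexicographical order.

\begin{lem}\label{lem:class}
In probability, $k/n\to1-\nu_0$ and $\sigma^2/n\to\sum_dd^2\nu_d\in[1,\infty]$. If this sum is finite, then $d_{(1)}/\sigma\to0$ in probability. In all cases, $\sigma/B_n$ is tight in $(0,\infty)$.
\end{lem}

\begin{proof}
By Biane's formula, the probability that each $d$ occurs $N_d$ times in the class is proportional to $\prod_d(n\nu_d)^{N_d}/N_d!$. So the class, as a multiset, is the union of $n$ independent copies of the Poisson multiset, conditioned on $Y_1+\dots+Y_n=n-1$.

Split the copies into two halves. The limiting stable density is bounded, continuous and positive at $0$, and the span of $Y$ divides $n-1$. Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} therefore gives, for large $n$ and $n'\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$,
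\[
\sup_j\P(Y_1+\dots+Y_{n'}=j)\leq C\,\P(Y_1+\dots+Y_n=n-1).
\]
So the conditional law of each half has density at most $C$ with respect to its unconditional law. It is thus enough to prove the corresponding statements for one half, without conditioning.

The first two follow from the law of large numbers. The third holds because the maximum of $n$ i.i.d.\ square-integrable variables is $o(\sqrt n)$. For the last one, Karamata's theorems and \eqref{eq:psi} give, as $u\downarrow0$,
\[
\sum_d\nu_d(1-e^{-ud^2})\sim\frac2\alpha\Gamma(2-\alpha/2)\,uV(u^{-1/2})\sim C'\psi(\sqrt u),
\]
with $C'>0$. Take the sum of the squares of the terms in one half, divided by $B_n^2$. Its Laplace transform tends to $\exp(-C'u^{\alpha/2}/2)$, which is that of a variable with values in $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights} (I)]
By Lemma \ref{lem:class}, it suffices to consider a subsequence along which $(\Pi,\sigma/B_n)\cvd((\theta,\gamma),\varsigma)$, with $0<\varsigma<\infty$. We have $B_n=o(n)$, because $\psi(u)=o(u)$. Also, $(1-\nu_0)B_n/b_n$ converges jointly to $1/\varsigma$. By Skorokhod's theorem and Proposition \ref{prop:shuffle}, our pair of processes converges to the mixture
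\[
\Big(\big(\bL_{c/\varsigma}^\theta\big)_{c\geq0},\big(\bL_{\infty,u}^{\theta,\gamma}\big)_{u>0}\Big).
\]
We now identify this limit.

\emph{The trees.} Let $\cH_m$ be the plane subtree, of the real tree coded by $H$, that is spanned by the root and by the images of $U_1,\dots,U_m$. We claim that $\varsigma^{-1}\cR_m$ has the law of $\cH_m$. Such a tree is determined by the order of its marked points and by the distances between them and the root.

Suppose that $Y$ is aperiodic. Consider these data for $V_1,\dots,V_m$ in $T^\circ$, with distances multiplied by $B_n/n$. By \eqref{eq:duq}, they converge to those of $\cH_m$. On the other hand, a distance in $T^\circ$ differs by at most one from the number of black vertices on the corresponding path. So, by the last part of Proposition \ref{prop:marginals}, they converge to those of $\varsigma^{-1}\cR_m$. This proves the claim.

Suppose now that $Y$ has span $g>1$. Put $n'=1+(n-1)/g$ and $\nu'_d=g\nu_{gd}$. These weights are aperiodic and of $\alpha$-stable type, and their normalizing sequence satisfies $gB'_{n'}\sim B_n$. The law of $\bd/g$ has a density proportional to $(1-(1-1/g)/n')^k$ with respect to that of the class of $f_{n'}^{\nu'}$. This expression is bounded above and below, and by Lemma \ref{lem:class} it converges in probability to a constant. So the total variation distance between the two laws tends to $0$, and $(\theta,\varsigma)$ is also a subsequential limit for $\nu'$. The law of the uncolored tree $\varsigma^{-1}\cR_m$ depends only on that of $(\theta,\varsigma)$, so the claim holds again.

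\emph{The chords.} The process $(\bL_{c/\varsigma}^\theta)_c$ is the uniform limit of $(L_c(\varsigma^{-1}\cR_m))_c$, where the dated points form a Poisson process of intensity $\mathrm{length}\otimes dc$ on $\varsigma^{-1}\cR_m$. In the definition of $\bL^{(\alpha)}$, the measure $dx\,dh/(r-l)$ projects to the length measure of the tree coded by $H$. The map $\varphi_m$ sends the chord of a Poisson point $v\in\cH_m$ to $P_{\cH_m}(v)$, and every other chord to a point. By \eqref{eq:move}, $(\bL_c^{(\alpha)})_c$ is the uniform limit of $(L_c(\cH_m))_c$, with dates of the same intensity. The two processes therefore have the same law.

\emph{The colors.} By Lemma \ref{lem:class}, $\gamma=1-p_\nu$. If $\sum d^2\nu_d=\infty$, then $\gamma=0$ and every joinpoint is black. Otherwise $\theta=0$, and the joinpoints are black independently with probability $1-\gamma$, independently of the trees and of the chords. In both cases, Lemma \ref{lem:faces} identifies the second component with $(\bL_{\infty,u}^{(\alpha),p_\nu})_{u>0}$, jointly with the first.
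\end{proof}

\subsection{The stable hypothesis is necessary}

We prove Theorem \ref{thm:weights} (II). Assume that $S(f_n^w)$ converges in distribution, and that the limit is not almost surely the black disk. We shall only use one statistic. Let $q_n$ be the probability that some black vertex of $T(f_n^w)$ separates $\rho,V_1,V_2,V_3$ from one another.

\paragraph*{Step 1: $q_n$ has a limit $q<1$.}
By Theorem \ref{thm:final}, $\Pi(f_n^w)\cvd(\theta,\gamma)$, with $\P(\theta_1<1)>0$. Apply Proposition \ref{prop:marginals} conditionally on the classes, using subsequences as in the proof of Theorem \ref{thm:final}. We find that $q_n$ tends to the probability $q$ that $s_1$ and $s_2$ have the same joinpoint.

If $\theta_1=0$, this event is impossible. If $0<\theta_1<1$, some cutpoint does not belong to the first hub. With positive probability, the first such cutpoint is preceded by exactly one cutpoint of that hub. Hence $q<1$.

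\paragraph*{Step 2: generating series.}
Let $W(x)=\sum_dw_dx^d$ and $Z(z)=\sum_{n\geq1}Z_nz^n$, with $Z_1=1$. For now these are formal series. By \eqref{eq:treelaw}, $Z=ze^{W(Z)}$. Set
\[
D=z\frac d{dz},\qquad W_r=Z^rW^{(r)}(Z),\qquad A=\frac1{1-W_1}.
\]
The series $W_r$ and $A$ have nonnegative coefficients. We have $DZ=ZA$, $DW_r=A(rW_r+W_{r+1})$ and $DA=A^3(1+W_2)-A^2$. Therefore
\begin{equation}\label{eq:derivs}
D^2Z=ZA^3(1+W_2),\qquad D^3Z=3ZA^5(1+W_2)^2+ZA^4(W_3-2).
\end{equation}

Consider a tree with three marked white vertices, in which some black vertex separates these vertices and the root from one another. This black vertex is unique. Detach it from its parent. What remains is a tree with one marked white vertex, counted by $DZ$; the choice of a position among the children of the parent is compensated by the factorial in \eqref{eq:treelaw}. The detached part is counted by $W'''(Z)(DZ)^3$. Hence
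\begin{equation}\label{eq:star}
\sum_nq_nn^3Z_nz^n=ZA^4W_3.
\end{equation}

\paragraph*{Step 3: $Z$ has a radius of convergence $z_c\in(0,\infty)$, and $D^2Z(z_c)=\infty$.}
By \eqref{eq:derivs}, $DZ\cdot ZA^5(1+W_2)^2=(D^2Z)^2$. As $DZ=z+\cdots$, we deduce from \eqref{eq:derivs} and \eqref{eq:star} that
\[
(1-q_n)n^3Z_n\leq3\,[z^n]\,ZA^5(1+W_2)^2\leq3\,[z^{n+1}]\,(D^2Z)^2.
\]
With $c_j=(j+1)^2Z_{j+1}$, this reads $(1-q_{j+1})(j+1)c_j\leq6c_j+3\sum_{i=1}^{j-1}c_ic_{j-i}$. Since $q<1$, there is $K>0$ such that $jc_j\leq K\sum_{i=1}^{j-1}c_ic_{j-i}$ for all large $j$. This is trivially true when $c_j=0$. Put $C_N(z)=\sum_{j=1}^Nc_jz^j$. There is thus a polynomial $P_0$, with nonnegative coefficients and $P_0(0)=0$, such that
\begin{equation}\label{eq:riccati}
C_N(z)\leq zC_N'(z)\leq P_0(z)+KC_N(z)^2\qquad(z\geq0,\ N\geq1).
\end{equation}

On the interval where $4KP_0<1$, \eqref{eq:riccati} excludes the value $C_N=1/(2K)$. By continuity, $C_N<1/(2K)$ there for all $N$. So $z_c>0$. By positivity of the coefficients, the identities of Step 2 hold between convergent series on $(0,z_c)$, and $W_1<1$ there. Pick $a$ with $w_a>0$. Then $aw_aZ^a\leq W_1<1$ and $z\leq Z$. So $z_c$ and $s:=Z(z_c-)$ are finite.

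Suppose that $C_\infty(z_c)<\infty$. By \eqref{eq:riccati}, $C_N'\leq K'(1+C_N^2)$ on $[z_c,2z_c]$, with $K'$ independent of $N$. On this interval we get
\[
\arctan C_N(z)\leq\arctan C_\infty(z_c)+K'(z-z_c).
\]
The right-hand side is less than $\pi/2$ for some $z>z_c$. Then $C_N(z)$ is bounded in $N$, which contradicts the definition of $z_c$. So $D^2Z=z(1+C_\infty)$ diverges at $z_c$.

\paragraph*{Step 4: regular variation.}
Let $z\uparrow z_c$. Write $Z=se^{-u}$, so that $u\downarrow0$, and set $\nu_d=w_ds^d$. Define
\[
h=\frac{1-W_1}{1+W_2}.
\]
Then $h^{-3}\geq D^2Z/Z\to\infty$, so $h\to0$ and $A(1+W_2)^2\to\infty$. Since $D^3Z\to\infty$ and $q_n\to q$, the ratio of \eqref{eq:star} to $D^3Z$ tends to $q$. By \eqref{eq:derivs}, this gives
\[
\frac{(1-W_1)W_3}{(1+W_2)^2}\longrightarrow\kappa:=\frac{3q}{1-q}\in[0,\infty).
\]
This is a condition of von Mises type, and we integrate it in the classical way. As $dW_r/du=-(rW_r+W_{r+1})$,
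\[
\frac{dh}{du}=1-h+\frac{2hW_2}{1+W_2}+\frac{(1-W_1)W_3}{(1+W_2)^2}\longrightarrow1+\kappa.
\]
Hence $h\sim(1+\kappa)u$. With $\alpha=1+1/(1+\kappa)\in(1,2]$, we obtain
\[
u\,\frac d{du}\log(1-W_1)=u\,\frac{W_1+W_2}{1-W_1}=u\Big(\frac1h-1\Big)\longrightarrow\alpha-1.
\]
So $1-W_1$ is regularly varying at $u=0$ with index $\alpha-1>0$. In particular it tends to $0$, which means that $\sum_dd\nu_d=1$. Moreover,
\[
\sum_dd^2\nu_de^{-ud}=W_1+W_2\sim(\alpha-1)\frac{1-W_1}u
\]
is regularly varying with index $\alpha-2$. By Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT}, $\sum_{d\leq x}d^2\nu_d$ is regularly varying with index $2-\alpha$. Thus $w$ is of $\alpha$-stable type.\qed

\subsection{Weights without the factorial}

\begin{proof}[Proof of Proposition \ref{prop:nofact}]
By Biane's formula, a class has probability proportional to $\prod_j(nw_{d_j})$. As $\sum_jd_j$ is fixed, this is proportional to $\prod_jv_{d_j}$, where
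\[
v_d=nw_d\,(nw_a)^{-d/a}.
\]
We have $v_a=1$ and $v_d\leq n(Cn^{-1/a})^d$ for some constant $C$. So $\delta_n:=\sum_{d>a}v_d\to0$.

Let $y_l$ be the sum of $\prod_jv_{d_j}$ over all compositions of $l$, with $y_0=1$. In each residue class modulo $a$, consider the smallest $l$ with $y_l>0$, if there is one, and fix a composition of it with positive weight. Appending parts equal to $a$ shows that there is a constant $K$ such that, for large $n$, $y_l\geq n^{-K}$ whenever $y_l>0$.

Let $w_d>0$. We have $y_{n-1}\geq y_l\,y_d\,y_{n-1-l-d}$. So the probability that a part equal to $d$ starts at the partial sum $l$ is
\[
\frac{y_l\,v_d\,y_{n-1-l-d}}{y_{n-1}}\leq n^Kv_d.
\]
Summing over $l<n$ and $d>a(K+2)$, we see that with high probability all parts are at most $a(K+2)$.

Let $N$ be the number of parts different from $a$. A composition is determined by the starting points and the values of these parts. Hence
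\[
\E[e^N]\leq n^K(1+e\delta_n)^n=e^{o(n)},
\]
and $N/n\to0$ in probability.

It follows that $k/n\to1/a$, $\sigma^2/n\to a$ and $\Pi\to(0,1/a)$ in probability. These are the same limits as for the weights $\mathbf 1_{\{d=a\}}$ in the model \eqref{eq:model}. By Proposition \ref{prop:shuffle}, the two models have the same limiting processes, on the same time scales. The weights $\mathbf 1_{\{d=a\}}$ are of $2$-stable type, with $\nu_a=1/a$, $p_\nu=1-1/a$ and $(1-\nu_0)B_n\sim\sqrt{n/(2a)}$. Theorem \ref{thm:weights} (I) gives the result.
\end{proof}

\end{document}
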